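\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Expansions for the Monge-Amp\`ere equation]
{Convergent and divergent expansions for the Monge-Amp\`ere equation in cones and polygonal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand to all orders every convex solution of the planar Monge-Amp\`ere equation at a vertex, for smooth nondegenerate data and with no regularity assumption on the solution. For a constant right-hand side and quadratic boundary values, we prove that the expansion of Huang and Shen converges and has logarithmic terms only at a right angle. Both assertions fail for general analytic data.
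\end{abstract}

\maketitle

\section{Introduction}

This paper describes how a solution of
\begin{equation}\label{DP}
\det D^2u=f\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega
\end{equation}
behaves at a vertex of a convex polygon $\Omega\subset\mathbb R^2$. A solution always means a convex Alexandrov solution which is continuous up to the boundary.

On a smooth uniformly convex domain, smooth data with $f>0$ give a solution which is smooth up to the boundary, by Krylov \cite{Kr} and Caffarelli-Nirenberg-Spruck \cite{CNS}. The optimal hypotheses for boundary $C^{2,\alpha}$ estimates were found by Trudinger-Wang \cite{TW} and Savin \cite{Sa}. On polygons, Le-Savin \cite{LS} proved global $C^{2,\alpha}$ regularity when a strict $C^2$ subsolution exists, and showed that in general a conical singularity can form at a vertex. Huang-Shen \cite{HS2} obtained $C^2$ and $C^{2,\alpha}$ results on polytopes.

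The higher order behaviour was studied by Huang-Shen \cite{HS} in a model problem. Identify $\mathbb R^2$ with $\mathbb C$, write $x=re^{i\theta}$, and let $V_\mu=\{r>0,\ 0<\theta<\mu\pi\}$. For $\mu\in(0,1)$, consider
\begin{equation}\label{model}
\det D^2u=1\quad\text{in }V_\mu\cap B_1,\qquad u=\frac{|x|^2}2\quad\text{on }\partial V_\mu\cap B_1,
\end{equation}
and put $v=u-|x|^2/2$. Let $k_0=1$ if $\mu<1/2$ and $k_0=2$ if $\mu\ge1/2$. Set $\nu=k_0/\mu-2>0$, and define the \emph{index set}
\[
\mathcal I=\Big\{\frac k\mu+n\nu\ \Big|\ k\ge k_0,\ n\ge0\Big\}=\{\mu_1<\mu_2<\cdots\}.
\]

\begin{theoremA}[{\cite[Theorems 1.1 and 1.4]{HS}}]
Let $u$ solve \eqref{model}, with $v\in C^{2,\alpha}(\overline{V_\mu\cap B_1})$ and $D^2v(0)=0$. There are smooth functions $c_{j,k}$ such that, for every $m$ and all small $r$,
\[
\Big|v-\sum_{j=1}^m\sum_{k=0}^{j-1}c_{j,k}(\theta)r^{\mu_j}(\log r)^k\Big|\le C_m\theta(\mu\pi-\theta)r^{\mu_{m+1}}|\log r|^{m+1}.
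\]
\end{theoremA}

Theorem A leaves open whether the series converges, which of its terms really occur, and what happens without the $C^{2,\alpha}$ hypothesis. We answer these three questions. Let $e_1=1$ and $e_2=e^{i\mu\pi}$ be the directions of the sides.

\begin{theorem}\label{T1}
Let $\mu\in(0,1)$, $\mu\ne1/2$, and let $u$ solve \eqref{model} with $v=o(r^2)$. Then, for small $r$,
\begin{equation}\label{Phi}
v=r^{k_0/\mu}\,\Phi(r^\nu,r^{1/\mu},\theta),
\end{equation}
where $\Phi$ is real analytic near $\{(0,0)\}\times[0,\mu\pi]$ and vanishes for $\theta=0,\mu\pi$. Hence $v=\sum_jc_j(\theta)r^{\mu_j}$, with absolute and uniform convergence, and
\[
\Big|v-\sum_{j=1}^mc_j(\theta)r^{\mu_j}\Big|\le C_m\theta(\mu\pi-\theta)r^{\mu_{m+1}}.
\]
With $\kappa=1/(2\cos\mu\pi)$, the germs of such solutions are exactly those given by
\begin{equation}\label{param}
x=z-\kappa\,(H_{e_2}e_1+H_{e_1}e_2),\qquad v=H-\kappa H_{e_1}H_{e_2},
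\end{equation}
where $H(z)=\sum_{k\ge k_0}a_k\Im z^{k/\mu}$, $a_k\in\mathbb R$ and $\limsup|a_k|^{1/k}<\infty$. If $\kappa a_k>0$ for all $k\ge k_0$, then no $c_j$ vanishes identically.
\end{theorem}

At a right angle the series still converges, but logarithms are always present.

\begin{theorem}\label{T2}
Let $\mu=1/2$, and let $u$ solve \eqref{model} with $v=o(r^2/|\log r|)$. Then $v=r^4\Phi(r^2,r^2\log r,\theta)$ for small $r$, with $\Phi$ real analytic near $\{(0,0)\}\times[0,\pi/2]$. If $v\not\equiv0$, there are $k\ge2$, $a\ne0$ and a harmonic polynomial $P=a\Im x^{2k}+O(r^{2k+2})$ such that
\begin{equation}\label{logterm}
v=P+\frac{4k^2a^2}{\pi}\,r^{4k-2}\log r\,\sin(4k-2)\theta+O(r^{4k-2}).
\end{equation}
Every such pair $(k,a)$ occurs for some germ of solution.
\end{theorem}

\begin{remark}
For irrational $\mu$, the absence of logarithms was observed in \cite{HS}. In that case the recursion for the $c_j$ involves small divisors, but Theorem \ref{T1} needs no arithmetic condition. For rational $\mu$, the recursion meets infinitely many resonances. By Theorem \ref{T1}, none of them produces a logarithm unless $\mu=1/2$.
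\end{remark}

We next allow general data and drop every assumption on $u$. Suppose that $f$ is smooth and positive, and that $\varphi$ is smooth with positive second derivative along each closed side. After an affine change of variables, a rescaling and the subtraction of an affine function, \eqref{DP} reads near any given vertex
\begin{equation}\label{gen}
\begin{gathered}
\det D^2u=f\quad\text{in }(0,1)^2,\qquad u(t,0)=\varphi_1(t),\quad u(0,t)=\varphi_2(t),\\
\varphi_j(0)=\varphi_j'(0)=0,\qquad\varphi_j''(0)=1,\qquad \varphi_j''>0 .
\end{gathered}
\end{equation}
The size of the square plays no role. Put $c=f(0)$, $Q=V_{1/2}$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The linear map $A_\mu x=x_1+x_2e^{i\mu\pi}$ takes $Q$ to $V_\mu$. It turns \eqref{model} into \eqref{gen} with $f\equiv\sin^2\mu\pi$ and $\varphi_j=t^2/2$.

We write $w=\cO(r^\lambda)$ if $|D^kw|\le C_kr^{\lambda-k}$ for every $k\ge0$, near the vertex and up to the sides. A \emph{term of exponent $\lambda$} is a function $r^\lambda p(\log r,\theta)$, where $p$ is a polynomial in $\log r$ with coefficients in $C^\infty[0,\mu\pi]$. We say that $w$ \emph{has an expansion with exponents in $\Lambda$} if, for every $N$, it is a finite sum of terms with exponents in $\Lambda$, plus $\cO(r^N)$. Let $\Lambda_\mu$ consist of all nonempty finite sums of the numbers $1$ and $k/\mu-2$, $k\ge k_0$, with repetitions allowed.

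\begin{theorem}\label{T3}
Let $u$ be any solution of \eqref{gen}. Exactly one of the following holds.
\begin{itemize}
\item[(i)] $c=\sin^2\mu\pi$ for some $\mu\in(0,1)$, and $u\circ A_\mu^{-1}-r^2/2$ has an expansion in $V_\mu$ with exponents in $2+\Lambda_\mu$.
\item[(ii)] $c=1$, and $v=u-\varphi_1(x_1)-\varphi_2(x_2)$ satisfies
\[
D^2v=\frac{\pi}{2|\log r|}\,(J+o(1)).
\]
The map $q=Dv(x)$ is a diffeomorphism between punctured neighbourhoods of $0$ in $\overline Q$. The Legendre transform $v^*(q)=x\cdot q-v$ has an expansion with exponents $2,3,\dots$.
\item[(iii)] For $0<\theta<\pi/2$, $u$ is a smooth function of $(r,\theta)$ up to $r=0$, with Taylor series
\[
h(\theta)r+\frac{c\,r^3}{6(h+h'')}+\cdots,\qquad h<0<h+h''.
\]
The partial Legendre transform $u^*(p,s)=\max_{x_1}(px_1-u(x_1,s))$, as a function of $\zeta=p+i\sqrt c\,s$, has an expansion in the half-plane $V_1$ with exponents $1,2,\dots$. Each neighbourhood of $\zeta=0$ describes $u$ on a sector $\{x_2\le\varepsilon x_1,\ r<\varepsilon\}$. The same is true at the other side.
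\end{itemize}
If $f\equiv c$ and $\varphi_j=t^2/2$, all these expansions converge. Case {\rm(i)} is then covered by Theorems \ref{T1} and \ref{T2}. In case {\rm(ii)},
\begin{equation}\label{ii-model}
v^*=-\tfrac12q_2^2-\tfrac1\pi\Im(q^2\log q)+\sum_{k\ge1}a_k\Im q^{2k}.
\end{equation}
In case {\rm(iii)}, $u$ is analytic in $(r,\theta)$ and odd in $r$ near $\{0\}\times(0,\pi/2)$, and
\begin{equation}\label{iii-model}
u^*=\tfrac12\Re\zeta^2-\tfrac1{2\pi}\Im(\zeta^2\log\zeta)+\sum_{k\ge1}a_k\Im\zeta^k .
\end{equation}
\end{theorem}

\begin{remark}
The alternative between $C^2$ regularity and a conical singularity, and the $C^{2,\alpha}$ estimate for $c<1$, go back to \cite[Sections 3 and 5]{LS}. The expansion in (i), for a solution already known to be $C^{2,\alpha}$, was anticipated in \cite[Remark 1.3]{HS}. The new points are the expansions in (ii) and (iii) and the completeness of the list. Regularity in polar coordinates has a known analogue at interior isolated singularities; see G\'alvez-Jim\'enez-Mira \cite{GJM} and Huang-Tang-Wang \cite{HTW}.
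\end{remark}

One may ask whether Theorem \ref{T1} extends to all analytic data, at least for Diophantine angles. It does not.

\begin{theorem}\label{T4}
Let $\mu\in(0,1/2)$ be any irrational number. Let $f\equiv\sin^2\mu\pi$ and $\varphi_1=t^2/2$, and let $\varphi_2'$ be the inverse function of $t+t^3$. Let $u$ be a solution of type {\rm(i)}, with this $\mu$, whose term of exponent $1/\mu$ is nonzero. Then the expansion of $u_{x_2}(x_1,0)$ contains logarithms and diverges for almost every $x_1>0$. Such solutions exist on a small square.
\end{theorem}

Theorem \ref{T3} is proved in Section \ref{S2}, and the other three theorems in Section \ref{S3}. There we use the complex structure of the equation $\det D^2u=1$, which goes back to J\"orgens \cite{Jo}. The last step in the proof of Theorem \ref{T4} is a periodic point argument of Moser \cite{Mo}. In Section \ref{S4} we determine the exact regularity at the vertex, including the case $1/\mu\in\mathbb N$ that was left out in \cite[Corollary 3.3 and Example 3.4]{HS}.

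\section{Asymptotic Expansions}\label{S2}

We start with the Laplace equation and its perturbations, following the scheme of \cite{HS}.

\begin{lemma}\label{lin}
Let $\mu\in(0,1]$ and $\lambda>0$.

{\rm(a)} Given a term $F$ of exponent $\lambda-2$ and constants $\beta_1,\beta_2$, there is a term $w$ of exponent $\lambda$ with $\Delta w=F$ and with values $\beta_1r^\lambda$, $\beta_2r^\lambda$ on the sides. Its degree in $\log r$ exceeds that of $F$ by at most one. It is unique, up to a multiple of $r^\lambda\sin\lambda\theta$ when $\lambda\mu\in\mathbb N$.

{\rm(b)} Let $w$ vanish on the sides and tend to $0$ at the vertex. If $\lambda\mu\notin\mathbb N$ and $\Delta w=\cO(r^{\lambda-2})$, then $w=\sum_{1\le k<\lambda\mu}a_k\Im x^{k/\mu}+\cO(r^\lambda)$.
\end{lemma}

\begin{proof}
Part (b) is classical \cite{Ko}. It also follows from \cite[Lemma 2.3]{HS} and rescaled Schauder estimates, the map $x^{1/2}$ reducing $\mu=1$ to $\mu=1/2$.

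For (a), subtract $r^\lambda$ times an affine function of $\theta$ to make $\beta_j=0$. With $\ell=\log r$, we have $\Delta(r^\lambda p)=r^{\lambda-2}(\partial_\theta^2+(\lambda+\partial_\ell)^2)p$. On the orthogonal complement of the Dirichlet kernel of $\partial_\theta^2+\lambda^2$, this operator is triangular in the powers of $\ell$ with invertible diagonal. On the kernel it equals $2\lambda\partial_\ell+\partial_\ell^2$, which lowers degrees by one, is onto, and annihilates only constants.
\end{proof}

\begin{lemma}\label{boot}
Let $w$ solve $\Delta w=G(x,Dw,D^2w)$ near the vertex of $V_\mu$, where $G(x,p,M)$ is a polynomial in $M$ with coefficients smooth in $(x,p)$. Suppose that on each side $w$ is a smooth function of $r\ge0$.

{\rm(a)} If $\mu<1$, $G(0,0,M)=-\det M$ and $w=\cO(r^{2+\varepsilon})$ for some $\varepsilon>0$, then $w$ has an expansion with exponents in $2+\Lambda_\mu$.

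{\rm(b)} If $\mu\in\{1/2,1\}$, $G(0,0,M)$ is constant and $w=\cO(r^{2-\varepsilon})$ for every $\varepsilon>0$, then $w$ has an expansion with exponents $2,3,\dots$.
\end{lemma}

\begin{proof}
In case (a), let $\Lambda=\Lambda_\mu$ and fix $0<\sigma<\min\{\varepsilon,\nu,1/2\}$. In case (b), let $\Lambda=\{0,1,\dots\}$ and $\sigma=1/2$. Suppose that
\begin{equation}\label{ind}
w=w_0+\cO(r^{2+\gamma}),
\end{equation}
where $w_0$ is a finite sum of terms with exponents in $2+\Lambda$. This holds with $w_0=0$ and $\gamma=\sigma$ in (a), and with $w_0=0$ and $\gamma=-1/4$ in (b).

Along the segment from $w_0$ to $w$, the hypotheses give $\partial_MG=\cO(r^\sigma)$ and $\partial_pG=\cO(r^{-1/2})$. Therefore
\[
\Delta w=G(x,Dw_0,D^2w_0)+\cO(r^{\gamma+\sigma}).
\]
The set $\Lambda$ is closed under addition and contains $1$. By Taylor's formula, the right-hand side is thus a finite sum of terms with exponents in $\Lambda$, plus $\cO(r^{\gamma+\sigma})$.

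We remove these terms, and the Taylor polynomials of the boundary values, by Lemma \ref{lin}(a). We remove the Taylor remainders on the sides by interpolating them linearly in $\theta$. Then Lemma \ref{lin}(b) applies with some $\lambda\in(2+\gamma+\sigma/2,\,2+\gamma+\sigma)$. The functions $\Im x^{k/\mu}$ with $k/\mu\notin2+\Lambda$ are excluded by the assumed decay of $w$. So \eqref{ind} holds with $\gamma+\sigma/2$ in place of $\gamma$, and we iterate.
\end{proof}

\begin{lemma}\label{diffeo}
Let $\Psi$ be a smooth map from a punctured neighbourhood of $0$ in $\overline{V_\mu}$ to $\mathbb C$, sending each side into the line that contains it. Suppose that $\Psi=\rho(r)(x+o(r))$ and $D\Psi=\rho(r)(I+o(1))$, with $\rho>0$. Then $\Psi$ is a diffeomorphism between punctured neighbourhoods of $0$ in $\overline{V_\mu}$.
\end{lemma}

\begin{proof}
The map $\log x\mapsto\log\Psi$ is defined on a half-strip and preserves both boundary lines. Its differential tends to $I$ at infinity. It therefore maps a smaller half-strip diffeomorphically onto a neighbourhood of the end of the strip.
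\end{proof}

Now let $u$ solve \eqref{gen}. In two dimensions, $u$ is strictly convex and smooth in the interior, with interior estimates depending only on $f$ and $\sup|u|$; see \cite{Fi}. Let $X(p,s)\in[0,1]$ be the point where the maximum defining $u^*(p,s)$ is attained. It is unique and continuous for $0\le s<1$, and
\[
X(p,0)=(\varphi_1')^{-1}(p^+)\qquad\text{for }p<\varphi_1'(1).
\]
On the open set $\mathcal D=\{0<s<1,\ 0<X<1\}$ we have $p=u_1(X,s)$, $u^*_p=X$, $u^*_s=-u_2$ and $X_p=1/u_{11}>0$. Moreover,
\begin{equation}\label{PL}
f(X,s)u^*_{pp}+u^*_{ss}=0,\qquad (f(X,s)X_p)_p+X_{ss}=0 .
\end{equation}
The second equation is uniformly elliptic and in divergence form. The De Giorgi-Nash-Moser and Schauder estimates \cite[Chapters 6 and 8]{GT} give the following.
\begin{itemize}
\item[(R)] If $\mathcal D$ contains a half-disc centred on $\{s=0\}$, then $X$ is locally H\"older continuous up to the flat boundary. It is smooth up to the part where $X(\cdot,0)$ is smooth. The estimates depend only on $f$, the boundary values, the half-disc and $\sup X$.
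\end{itemize}

The next three lemmas treat the case $u\ge0$.

\begin{lemma}\label{C11}
If $u\ge0$, then $u=\cO(r^2)$.
\end{lemma}

\begin{proof}
Convexity gives $u\le Cr^2$. Comparison with a quadratic polynomial on the John ellipse of $\{u\le t\}$, together with $u\ge 0$, shows that $|\{u\le t\}|\le Ct$. If $u(x)<t$ and $t$ is small, this convex set contains $0$, $x$, $(\sqrt t/C,0)$ and $(0,\sqrt t/C)$. Thus $|x|\sqrt t\le Ct$. It follows that $u\ge\delta r^2$ near $0$, for some $\delta>0$.

Let $u_\lambda=\lambda^{-2}u(\lambda\,\cdot)$ with $\lambda$ small, and let $l_a$ be the tangent line of $u_\lambda(\cdot,0)$ at $a\in[1/8,8]$. Take $\varepsilon=\min\{1/4,\delta/2\}$, $M=\max f/(4\varepsilon)$ and $R$ large, independently of $\lambda$ and $a$. The function
\[
l_a(x_1)+\varepsilon(x_1-a)^2+Mx_2(x_2-R)
\]
is a subsolution on $[0,R]^2$. It lies below $u_\lambda$ on $x_2=0$, is nonpositive on $x_1=0$, and is at most $CR+\varepsilon R^2\le\delta R^2$ on the other two sides. So it lies below $u_\lambda$. Together with convexity, this gives $|u_\lambda(a,s)-u_\lambda(a,0)|\le Cs$ for $0\le s\le1$.

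Consequently, the set $\mathcal D$ of $u_\lambda$ contains a fixed rectangle $(1/4,4)\times(0,s_0)$, on which $1/8<X<8$. By (R), $X$ is smooth there up to $s=0$, uniformly in $\lambda$. Since $X_p(p,0)$ is close to $1$, we can invert the transform and obtain uniform $C^k$ bounds for $u_\lambda$ near $[1/2,2]\times\{0\}$. The other side is treated in the same way. Interior estimates cover the rest of $\overline Q\cap\{1/2\le r\le2\}$.
\end{proof}

We use the classification of Le-Savin \cite[Theorem 1.2]{LS}. Let $U\ge0$ solve $\det D^2U=c$ in $Q$, with $U=|x|^2/2$ on $\partial Q$. Then $c\le1$. Either $U$ is one of $P^\pm=|x|^2/2\pm\sqrt{1-c}\,x_1x_2$, or $P^-<U<P^+$ in $Q$, with $U=P^++o(r^2)$ at $0$ and $U=P^-+o(r^2)$ at infinity.

\begin{lemma}\label{blow}
If $u\ge0$, there is $\mu\in(0,1)$ such that $c=\sin^2\mu\pi$ and $u=\frac12|A_\mu x|^2+o(r^2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{C11}, the functions $u_\lambda$ subconverge as $\lambda\to0$ to solutions $U$ as above. We must show that all limits equal $P^+$, or all equal $P^-$. We may assume $c<1$. Put $m(t)=e^{2t}u(e^{-t},e^{-t})$ and $m^\pm=P^\pm(1,1)$. If $\limsup m<m^+$, every limit is $P^-$. If $m\to m^+$, every limit is $P^+$.

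Otherwise, choose $l$ with $m^-\le\liminf m<l<m^+$, and $s_j\to\infty$ with $m(s_j)\to m^+$. Let $t_j$ be the first time after $s_j$ at which $m=l$. The limit along $\lambda=e^{-s_j}$ is $P^+$, so $t_j-s_j\to\infty$. A limit $U$ along $\lambda=e^{-t_j}$ then has $U(1,1)=l$ and $U(R,R)\ge lR^2$ for all $R\ge1$. This contradicts the classification.
\end{proof}

\begin{lemma}\label{rate}
Let $u\ge0$, let $\mu$ be given by Lemma \ref{blow}, and set
\[
v=\big(u-\varphi_1(x_1)-\varphi_2(x_2)-x_1x_2\cos\mu\pi\big)\circ A_\mu^{-1}.
\]
Either $v=\cO(r^{2+\varepsilon})$ for some $\varepsilon>0$, or $\mu=1/2$ and
\[
Dv=\frac{\pi}{2|\log r|}(Jx+o(r)),\qquad D^2v=\frac{\pi}{2|\log r|}(J+o(1)).
\]
\end{lemma}

\begin{proof}
Let $t=-\log r$ and $\psi=r^{-2}v$. After a rescaling we work on $t\ge0$. The function $\psi$ vanishes on the sides, and
\[
(\partial_t-2)^2\psi+\psi_{\theta\theta}=F,\qquad F=\Delta v=-\det D^2v+\cO(r).
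\]
Let $\|\cdot\|_{k,t}$ be the $C^{k,1/2}$ norm on $[t,t+1]\times[0,\mu\pi]$. By Lemmas \ref{C11} and \ref{blow} and interpolation, $\|\psi\|_{2,t}\to0$. Let $\delta$ be the minimum of $1$ and the nonzero numbers $|k/\mu-2|$, and let $\eta=\delta/4$. Define
\[
N(t)=\|\psi\|_{2,t}+e^{-\eta t},\qquad E(t)=\max_{s\ge0}e^{-\eta|t-s|}N(s).
\]
Then $E\to0$, $E(s)\le e^{\eta|t-s|}E(t)$ and $\|F\|_{0,t}\le CE(t)^2$.

\smallskip
{\it Step 1. Separation of the neutral mode.} If $\mu=1/2$, write $\psi=\frac12a(t)\sin2\theta+\psi^\perp$, with $\psi^\perp$ orthogonal to $\sin2\theta$. Otherwise put $a=0$ and $\psi^\perp=\psi$.

For $k/\mu\ne2$, the operator $(\partial_t-2)^2-k^2/\mu^2$ has a fundamental solution $G_k$ with $|G_k(t)|\le Ce^{-\delta|t|}$, uniformly in $k$. The Fourier coefficients of $\psi^\perp$ are bounded, so
\[
\psi_k(t)=d_ke^{(2-k/\mu)t}+\int_0^\infty G_k(t-s)F_k(s)\,ds,
\]
with $d_k=0$ if $k/\mu<2$. Taking $t=0$ shows that $\sum d_k^2<\infty$. By Minkowski's inequality,
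\[
\|\psi^\perp(t,\cdot)\|_{L^2}\le Ce^{-\delta t}+C\int_0^\infty e^{-\delta|t-s|}E(s)^2ds\le CE(t)^2.
\]
If $\mu=1/2$, then $a''-4a'=F_*:=\frac8\pi\int_0^{\pi/2}F\sin2\theta\,d\theta$. As $a'$ is bounded,
\begin{equation}\label{aprime}
a'(t)=-\int_t^\infty e^{-4(s-t)}F_*(s)\,ds .
\end{equation}
Using Schauder estimates, we conclude that for $t\ge1$
\begin{equation}\label{perp}
\|\psi^\perp\|_{2,t}+\|a'\|_{1,t}\le CE(t)^2,\qquad N(t)\le C|a(t)|+CE(t)^2+e^{-\eta t}.
\end{equation}

\smallskip
{\it Step 2. We have $E(t)\le C(|a(t)|+e^{-\eta t})$ for $t\ge1$.} Let $s$ attain the maximum in the definition of $E(t)$, and fix $T$ large. The claim is clear if $s\le T$, so let $s>T$. For $\tau$ between $s$ and $t$,
\[
E(\tau)\le e^{\eta|t-\tau|}E(t)=e^{-\eta|\tau-s|}N(s).
\]
Thus $E(s)=N(s)$ and, by \eqref{perp}, $|a(s)-a(t)|\le CN(s)^2$. Since $N(s)$ is small, \eqref{perp} now gives $N(s)\le C|a(t)|+2e^{-\eta s}$. Multiplying by $e^{-\eta|t-s|}$ proves the claim.

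\smallskip
{\it Step 3. The alternative.} If $|a|\le e^{-\eta t}$ for all large $t$, then $v=O(r^{2+\eta})$. Interpolation with $v=\cO(r^2)$ gives $v=\cO(r^{2+\eta/2})$.

Otherwise $\mu=1/2$. By \eqref{perp},
\[
Dv=a(t)Jx+O(rE^2),\qquad D^2v=a(t)J+O(E^2).
\]
Hence $F=a^2+O(E^3)$. Since also $(a^2)'=O(E^3)$, \eqref{aprime} yields
\[
a'=-\frac2\pi a^2+O(E^3).
\]
At a large time with $|a|\ge e^{-\eta t}$, Step 2 gives $|a'|\le Ca^2<\eta|a|$, so $e^{\eta t}|a|$ is increasing. Therefore $|a|\ge e^{-\eta t}$ and $E\le C|a|$ for all large $t$. It follows that $(1/a)'\to2/\pi$, and so $a=(1+o(1))\pi/(2t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The three cases exclude each other: $u$ is $C^{2,\alpha}$ in (i), is $C^2$ but not $C^{2,\alpha}$ in (ii), and is not differentiable at $0$ in (iii).

\smallskip
{\it Case 1. $u\ge0$.} In the first alternative of Lemma \ref{rate}, the function $w=u\circ A_\mu^{-1}-r^2/2$ is $\cO(r^{2+\varepsilon})$ for some $\varepsilon>0$. It solves $\Delta w=c^{-1}f\circ A_\mu^{-1}-1-\det D^2w$, so Lemma \ref{boot}(a) gives (i).

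In the second alternative, Lemma \ref{diffeo} applies to $JDv$. So $v^*$ is defined and vanishes on the sides. We have $|q|\asymp r/|\log r|$ and $D^2v^*=(D^2v)^{-1}=O(|\log r|)$. Differentiating this identity and using $v=\cO(r^2)$, we get $v^*=\cO(|q|^{2-\varepsilon})$ for every $\varepsilon>0$. Dividing $(\varphi_1''+v_{11})(\varphi_2''+v_{22})-v_{12}^2=f$ by $\det D^2v$ gives
\[
\varphi_1''v^*_{11}+\varphi_2''v^*_{22}+1=(f-\varphi_1''\varphi_2'')\det D^2v^*,
\]
where the coefficients are evaluated at $x=Dv^*$. Lemma \ref{boot}(b) gives (ii). For the model data the equation is $\Delta v^*=-1$. The first two terms of \eqref{ii-model} solve it with zero boundary values, and \eqref{ii-model} follows by odd reflection.

\smallskip
{\it Case 2. $u$ is negative somewhere.} By convexity, there are $\tau_*,\beta>0$ with $u(\tau_*s,s)\le-\beta\tau_*s$ for all small $s$. The one-sided derivative then satisfies $u_1(0,s)\le-\beta$. Hence $\mathcal D$ contains a half-disc centred at the origin.

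\smallskip
{\it Step 1. The expansion near a side.} By (R), the first equation in \eqref{PL} has H\"older coefficients. Its boundary values are $C^{1,1}$. The $W^{2,m}$ estimates \cite[Chapter 9]{GT} give $u^*\in C^{1,1-\varepsilon}$ near $0$, for every $\varepsilon>0$. Let $b_2=u^*_s(0,0)$.

The functions $X_\lambda=\lambda^{\varepsilon-1}X(\lambda\,\cdot)$ are bounded on a fixed half-annulus, and their boundary values there are uniformly smooth. They solve the second equation in \eqref{PL} with coefficient $f(\lambda^{1-\varepsilon}X_\lambda,\lambda s)$. The estimates in (R) and their interior version give $X=\cO(|\zeta|^{1-\varepsilon})$. By \eqref{PL}, $u^*-b_2s=\cO(|\zeta|^{2-\varepsilon})$. Since
\[
\Delta_\zeta u^*=\big(1-c^{-1}f(u^*_p,s)\big)u^*_{pp},
\]
Lemma \ref{boot}(b) gives the expansion of $u^*$. Its term of exponent $2$ is harmonic, with boundary values $(p^+)^2/2$. By Lemma \ref{lin}(a), for some constant $d$,
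\begin{equation}\label{lead}
u^*=b_2s+\tfrac12\Re\zeta^2-\tfrac1{2\pi}\Im(\zeta^2\log\zeta)+d\Im\zeta^2+\cO(|\zeta|^{5/2}).
\end{equation}
In particular $u_2(x_1,0)\to-b_2$ as $x_1\to0$. By symmetry, $u_1(0,s)$ has a finite limit $-b_1\le-\beta$.

\smallskip
{\it Step 2. The expansion along interior rays.} The set $\mathcal D$ contains a half-disc around each point of $(-b_1,0)\times\{0\}$. On this segment $X=0$, and $X$ is smooth up to it by (R). Thus, for small $p>0$ and small $s$, $X(-p,s)\le C_ps$ while $X(p,s)\ge1/C_p$. This proves the assertion about sectors in (iii).

The function $X_p$ is positive in $\mathcal D$, vanishes on the segment, and solves a linear elliptic equation with smooth coefficients. By Hopf's lemma, $X_{ps}>0$ on the segment. So $\tau=X/s$ is smooth up to the segment, with $\tau_p>0$ there. By \eqref{lead}, $\tau(p,0)=\frac{\sqrt c}\pi\log\frac1{|p|}+O(1)$ as $p\to0^-$. Hence $\tau(\cdot,0)$ maps $(-b_1,0)$ onto an interval $(\tau_0,\infty)$.

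For $\tau>\tau_0$, the implicit function theorem shows that $p$ and $u=p\tau s-u^*$ are smooth in $(\tau,s)=(x_1/x_2,x_2)$ up to $s=0$. The limit of $u_1=p$ along a ray has positive derivative in $\tau$. For the leading term $h(\theta)r$ of $u$, this is equivalent to $h+h''>0$.

By symmetry, $u$ is also smooth in polar coordinates, with $h+h''>0$, on the rays with small $\tau>0$. There the limit of $u_1$ is again strictly increasing in $\tau$. Since $u_1$ increases with $x_1$, this limit lies in $[-b_1,0)$, and so by strict monotonicity in $(-b_1,0)$. Then $\tau=\lim_{s\to0}X(u_1(\tau s,s),s)/s$ belongs to $(\tau_0,\infty)$. We conclude that $\tau_0=0$.

The convex function $h(\theta)r$ is nonpositive and not identically zero, so $h<0$. Insert $u=hr+h_2r^2+h_3r^3+\cdots$ in
\[
u_{rr}\Big(\frac{u_r}r+\frac{u_{\theta\theta}}{r^2}\Big)-\Big(\Big(\frac{u_\theta}r\Big)_r\Big)^2=f.
\]
We find $h_2=0$ and $6h_3(h+h'')=c$. This proves (iii).

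For the model data, $u^*$ is harmonic in $\zeta$, and reflection gives \eqref{iii-model}. Near $(-b_1,0)\times\{0\}$, reflection shows that $u^*$ is analytic and odd in $s$. Then $\tau(p,s)$ and $p(\tau,s)$ are even in $s$, and $u=p\tau s-u^*$ is analytic and odd in $s=r\sin\theta$.
\end{proof}

\section{Convergence and Divergence}\label{S3}

For $\mu\ne1/2$, a contact transformation linearizes the equation while preserving the cone and the boundary condition.

\begin{proof}[Proof of Theorem \ref{T1}]
Since $v=o(r^2)$ and $\sin^2\mu\pi<1$, we are in case (i) of Theorem \ref{T3}, with the same $\mu$. So $v=\cO(r^{2+\varepsilon})$.

\smallskip
{\it Step 1. Linearization.} In this step we use the oblique coordinates $x=x_1e_1+x_2e_2$, so that $\partial_j=\partial_{e_j}$. Let $M=(v_{jk})$ and
\[
\mathcal L=\partial_{11}+\partial_{22}-2\cos(\mu\pi)\,\partial_{12}=\sin^2(\mu\pi)\,\Delta .
\]
The equation $(1+v_{11})(1+v_{22})-(\cos\mu\pi+v_{12})^2=\sin^2\mu\pi$ says that $\mathcal Lv+\det M=0$. Define
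\begin{equation}\label{contact}
z=(x_1+\kappa v_2,\ x_2+\kappa v_1),\qquad H=v+\kappa v_1v_2 .
\end{equation}
On $x_2=0$ we have $v=v_1=0$, so $z_2=H=0$. The other side is symmetric. By Lemma \ref{diffeo}, $H$ is a function of $z$ near the vertex of $V_\mu$, and it vanishes on the sides. Since $dH=v_1dz_1+v_2dz_2$, we have $DH(z)=Dv(x)$. Thus
\[
(H_{jk})=M(I+\kappa JM)^{-1}=\frac{M-\kappa(\det M)J}{\det(I+\kappa JM)} .
\]
As $2\kappa\cos\mu\pi=1$, we obtain
\begin{equation}\label{key}
\mathcal LH=\frac{\mathcal Lv+\det M}{\det(I+\kappa JM)} .
\end{equation}
So $H$ is harmonic, and $H=o(|z|^2)$. Reflection in the variable $z^{1/\mu}$ gives the convergent series $H=\sum_{k\ge k_0}a_k\Im z^{k/\mu}$, and \eqref{contact} becomes \eqref{param}.

Conversely, let $H$ be such a series. The transformation \eqref{param} is \eqref{contact} with $-\kappa$ in place of $\kappa$. It therefore defines a function $v$ which vanishes on the sides and has $Dv(x)=DH(z)$. By \eqref{key}, $|x|^2/2+v$ solves the equation. It is convex near $0$ because $D^2v\to0$.

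\smallskip
{\it Step 2. Convergence.} Put $z=r\zeta$, $s_1=r^\nu$, $s_2=r^{1/\mu}$ and
\[
K(s_2,\zeta)=\sum_{k\ge k_0}a_ks_2^{k-k_0}\Im\zeta^{k/\mu}.
\]
This function is real analytic for small $s_2$ and for $\zeta$ near the arc $\{e^{i\theta}\mid0\le\theta\le\mu\pi\}$. Now \eqref{param} reads
\[
e^{i\theta}=\zeta-\kappa s_1(K_{e_2}e_1+K_{e_1}e_2),\qquad v=r^{k_0/\mu}(K-\kappa s_1K_{e_1}K_{e_2}).
\]
Regard $s_1,s_2$ as independent variables. By the analytic implicit function theorem, the first equation has a unique solution $\zeta(s_1,s_2,\theta)$ near $e^{i\theta}$, and this solution is real analytic. Since $z/r\to e^{i\theta}$ uniformly, the second equation gives \eqref{Phi}.

For $\theta=0$ the first equation can be solved on the real axis, where $K=K_{e_1}=0$. So $\Phi=0$ there, and likewise for $\theta=\mu\pi$. Expanding $\Phi/(\theta(\mu\pi-\theta))$ in powers of $s_1,s_2$ gives the series and the remainder estimate.

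\smallskip
{\it Step 3. Every exponent occurs.} Let $\kappa a_k>0$ for all $k$. For $z=t>0$ we have $r=t-g(t)$, where
\[
g(t)=\kappa H_{e_2}(t)=\sin(\mu\pi)\sum_{k\ge k_0}\frac k\mu\,\kappa a_k\,t^{k/\mu-1}.
\]
On the complex disc $|t-r|\le r/2$, $g$ is holomorphic and $o(r)$. For small $r$, Lagrange's inversion formula gives
\[
\kappa v_{e_2}(r)=t-r=\sum_{n\ge1}\frac1{n!}\,\partial_r^{\,n-1}\big(g(r)^n\big).
\]
The series $g^n$ consists of the powers $r^{m/\mu-n}$, $m\ge nk_0$, each with a positive coefficient. Since $m/\mu-n>n$, differentiation keeps the coefficients positive. The resulting exponents $m/\mu-2n+1$ run through all of $\mathcal I-1$, and nothing can cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The hypothesis excludes cases (ii) and (iii) of Theorem \ref{T3}, so $v=\cO(r^{2+\varepsilon})$. Put $w=\frac12(v_1-iv_2)$ and $z=x+\bar w$. A direct calculation gives
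\[
dw\wedge dz=-\tfrac14(\Delta v+\det D^2v)\,dx\wedge d\bar x=0.
\]
For small $\delta$, the map $z$ is bi-Lipschitz on $\overline{Q\cap B_\delta}$, and $w$ is holomorphic in $z$. Let $\xi$ map the Jordan domain $z(Q\cap B_\delta)$ conformally onto $Q$, with $\xi=0$ at the vertex. By Carath\'eodory's theorem, near $0$ the sides $x_2=0$ and $x_1=0$ correspond to the real and imaginary half-axes.

On the first side, $w$ is imaginary and $z+w=x$ is real. On the second, $w$ is real and $z-w=x$ is imaginary. Hence the holomorphic functions
\[
g=-iw,\qquad \chi=z+w+\frac{4i}\pi w\log\xi
\]
are real on the real half-axis and imaginary on the imaginary one. They are $o(|\log\xi|)$. By reflection and removal of the singularity, they are odd convergent power series in $\xi$ with real coefficients. Moreover,
\begin{equation}\label{xxi}
x=\chi(\xi)+2\Im g(\xi)+\frac4\pi g(\xi)\log\xi,\qquad rv_r=-2\Im\big(x\,g(\xi)\big).
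\end{equation}
Since $|g|\le Cr^{1+\varepsilon}\le C|\xi\log\xi|^{1+\varepsilon}$, we have $g'(0)=0$. The function $x_2=\Im(z+w)$ is positive and harmonic in $\xi\in Q$. By Harnack's inequality in the half-plane $\Im\xi^2>0$, it is at least $|\xi|^2/C$ on the bisector near $0$. So \eqref{xxi} forces $\chi'(0)>0$. After a dilation of $\xi$, we may assume $\chi'(0)=1$.

Write $\chi=\xi\chi_0(\xi^2)$, $g=\xi^3g_0(\xi^2)$, $\xi=r\zeta$, $s_1=r^2$ and $s_2=r^2\log r$. The first equation in \eqref{xxi} becomes
\[
e^{i\theta}=\zeta\chi_0+2s_1\Im(\zeta^3g_0)+\frac4\pi(s_2+s_1\log\zeta)\zeta^3g_0,
\]
with $\chi_0,g_0$ evaluated at $s_1\zeta^2$. By the implicit function theorem, $\zeta$ is analytic in $(s_1,s_2,\theta)$. Thus $rv_r=r^4\Phi_0(s_1,s_2,\theta)$ with $\Phi_0$ analytic. Integration in $r$ gives $v=r^4\Phi$, where
\[
\Phi=\int_0^1\lambda^3\,\Phi_0\big(\lambda^2s_1,\ \lambda^2(s_2+s_1\log\lambda),\ \theta\big)\,d\lambda
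\]
is analytic as well.

If $v\not\equiv0$, then $g=-ka\,\xi^{2k-1}+\cdots$ for some $k\ge2$ and $a\ne0$. From \eqref{xxi},
\begin{align*}
\xi&=\chi^{-1}(x)+\tfrac4\pi ka\,x^{2k-1}\log r+O(r^{2k-1}),\\
g(\xi)&=g(\chi^{-1}(x))-\tfrac4\pi(2k-1)k^2a^2x^{4k-3}\log r+O(r^{4k-3}).
\end{align*}
Inserting this in the formula for $rv_r$ and integrating gives \eqref{logterm}.

Conversely, take $\chi=\xi$ and $g=-ka\,\xi^{2k-1}$. By Lemma \ref{diffeo}, the first formula in \eqref{xxi} defines a diffeomorphism near the vertex of $\overline Q$. Both $w=ig$ and $z=x+\bar w$ are holomorphic in $\xi$. So the form $2\Re(w\,dx)=2\Re(w\,dz)-d|w|^2$ is closed, and it vanishes along the sides. Its primitive is the required $v$.
\end{proof}

When the boundary values are not quadratic, the reflections in the two sides compose to a nonlinear polynomial map. We show that convergence would make this map integrable.

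\begin{proof}[Proof of Theorem \ref{T4}]
Put $\omega=\mu\pi$ and $\sigma=\sin\omega$. Each element of $\Lambda_\mu$ is uniquely of the form $j+k\nu$ with integers $j,k\ge0$, because $\nu=1/\mu-2$ is irrational. The function $w=u\circ A_\mu^{-1}-r^2/2$ solves $\Delta w=-\det D^2w$. By Lemma \ref{lin}(a), its term of exponent $3$ is zero, as $\varphi_2$ is even, and its term of exponent $1/\mu$ is a multiple of $r^{1/\mu}\sin(\theta/\mu)$. By induction, its term of exponent $2+j+k\nu$ has degree less than $j+k$ in $\log r$. Hence
\begin{equation}\label{series}
\begin{gathered}
u_2(x_1,0)\sim x_1\big(\cos\omega+\Psi(x_1,x_1^\nu,\log x_1)\big),\\
\Psi(Z,s,\ell)=\sum_{j+k\ge1}p_{jk}(\ell)Z^js^k,
\end{gathered}
\end{equation}
where the $p_{jk}$ are real polynomials, $\deg p_{jk}<j+k$, and $p_{01}$ is a nonzero constant.

Suppose that the series converges for $x_1$ in a set of positive measure. Then its terms are uniformly bounded on a compact subset of positive measure. The Remez inequality gives $|p_{jk}(\ell)|\le C^{j+k}$ for complex $|\ell|\le1$. It therefore suffices to prove that $\Psi$ depends on $\ell$ and does not converge near $0\in\mathbb C^3$.

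\smallskip
{\it Step 1. A functional equation.} Set
\[
Y=u_2-i\sigma x_1,\qquad Z=u_1+i\sigma x_2,\qquad W=Y/Z-e^{-i\omega}.
\]
The equation gives $dY\wedge dZ=0$. With $y=A_\mu x$, we have $Z=y+\cO(r^{1+\varepsilon})$ and $W=\cO(r^\varepsilon)$. We claim that
\begin{equation}\label{WPsi}
W\sim\Psi(Z,Z^\nu,\log Z)
\end{equation}
in the whole closed cone. On $x_2=0$ this is \eqref{series}. Let $R$ be $W$ minus the partial sum over $j+k\nu\le N$. Then $R$ has an expansion in $y$, and $dR\wedge dZ=0$. Its first nonzero term is therefore holomorphic in $y$, and so cannot vanish on $\theta=0$. Hence its exponent exceeds $N$, which proves the claim.

Define $T(Y,Z)=(Y',Z')$ on $\mathbb C^2$ by
\[
Y'=Y+2i\sigma Z,\qquad Z'=Z+2i\sigma(Y'+Y'^3).
\]
Since $Y'=Z(e^{i\omega}+W)$, in the coordinates $(Z,W)$ this reads
\[
Z'=Ze^{\Theta},\qquad W'=e^{-\Theta}(e^{i\omega}+W)-e^{-i\omega},
\]
where $\Theta(Z,W)$ is holomorphic near $0$ and $\Theta(0)=2i\omega$.

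Let $Y',Z',W'$ be the values of our three functions at a point $(0,x_2)$. Then $Y'$ is real and $\Im Z'=\sigma(Y'+Y'^3)$. So $(Y',Z')$ is the image under $T$ of $(Y,Z)=(\overline{Y'}-2i\sigma\overline{Z'},\overline{Z'})$, and at this point $W=\overline{W'}$. As $\Psi$ is real, both points satisfy \eqref{WPsi} when $x_2\to0$, with $\arg Z\to-\omega$ and $\log Z'=\log Z+\Theta$. Since the numbers $j+k\nu$ are distinct, comparison of coefficients gives the identity
\[
W'=\Psi(Ze^\Theta,se^{\nu\Theta},\ell+\Theta)\quad\text{for}\quad W=\Psi(Z,s,\ell)
\]
in the ring $\mathbb C[\ell][[Z,s]]$. Because $p_{01}$ is a nonzero constant, we can solve $W=\Psi(Z,s,\ell)$ formally for $s=S(Z,W,\ell)$. Then
\begin{equation}\label{FE}
S(Z',W',\ell+\Theta)=e^{\nu\Theta}S(Z,W,\ell).
\end{equation}

\smallskip
{\it Step 2. The normal form.} The map $T$ restricts to an area preserving map of the real plane $\Pi=\{Y\in\mathbb R,\ Z\in i\mathbb R\}$. Its eigenvalues at $0$ are $e^{\pm2i\omega}$, which are not roots of unity. The eigenlines are $Y=e^{-i\omega}Z$ and $Y=-e^{i\omega}Z$. By Birkhoff's theorem \cite[\S23]{SM}, there are formal coordinates in which
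\[
T(\xi,\eta)=(\xi e^{\Gamma},\eta e^{-\Gamma}),\qquad\Gamma=2i\omega+\beta\,\xi\eta+\cdots\in\mathbb C[[\xi\eta]].
\]
Here $\beta\ne0$. Indeed, $T$ has no quadratic part, so $e^{2i\omega}\beta$ is the coefficient of $\xi^2\eta$ in the first component of $T$ in linear eigencoordinates. The cubic part of that component is a nonzero multiple of $Y'^3$, and the linear form $Y'$ vanishes on neither eigenline.

After scaling $\xi$, we can write $\xi=Ze^m$ with $m\in\mathbb C[[Z,W]]$ and $m(0)=0$. Then $\xi$ and $\tau=\eta/\xi$ can replace $(Z,W)$ as formal coordinates. Put
\[
L=\ell+m,\qquad b=\frac1\mu-\frac{2\pi i}{\Gamma},\qquad U=\xi^2S\,e^{\nu m-bL}.
\]
Since $b(0)=0$, we have $U\in\mathbb C[L][[\xi,\tau]]$. The substitution in \eqref{FE} sends $m$ to $m+\Gamma-\Theta$ and $L$ to $L+\Gamma$. It therefore multiplies $U$ by $e^{(2+\nu-b)\Gamma}=e^{2\pi i}=1$.

A term $p(L)\xi^j\tau^k$ of $U$ with $j+k$ minimal must then satisfy
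\[
e^{2i\omega(j-2k)}p(L+2i\omega)=p(L).
\]
This forces $j=2k$ and $p$ constant. Such a term is a multiple of $(\xi\eta)^k$ and is itself invariant, so we can subtract it and repeat. We conclude that $U$ does not depend on $L$, that is,
\begin{equation}\label{bS}
\partial_\ell S=bS.
\end{equation}
Since $\beta\neq0$, we have $b\not\equiv0$. So $S$ depends on $\ell$, and hence so does $\Psi$.

\smallskip
{\it Step 3. Divergence.} Suppose that $\Psi$ converges. Then so does $S$. A formal power series which is a quotient of convergent ones converges. By \eqref{bS} at $\ell=0$, the series $b$ and $\Gamma$ therefore converge in $(Z,W)$. As $\Gamma$ is a series in $Z$ and $ZW=Y-e^{-i\omega}Z$, it converges in $(Y,Z)$.

On $\Pi$, the quadratic part of $\xi\eta$ is a nonzero multiple of a definite form. So the real part of a suitable multiple of $\Gamma-2i\omega$ is an analytic $T$-invariant function on $\Pi$ with a nondegenerate minimum at $0$. For small $\rho>0$, its level $\rho$ is an invariant circle carrying a smooth positive invariant measure. On this circle $T$ is conjugate to a rotation. The angle depends continuously on $\rho$. By the normal form up to order three, it equals $2\omega+\beta'\rho+o(\rho)$ with $\beta'\ne0$. For some $\rho$ it lies in $2\pi\mathbb Q$, and then some iterate $T^n$ has infinitely many fixed points.

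On the other hand, every orbit of $T$ in $\mathbb C^2$ satisfies
\[
Y_{j+1}-2Y_j+Y_{j-1}=-4\sigma^2(Y_j+Y_j^3),\qquad 2i\sigma Z_j=Y_{j+1}-Y_j.
\]
Taking $|Y_j|$ maximal along a periodic orbit, we see that all periodic points lie in a fixed bounded set. The fixed point set of $T^n$ is thus a bounded complex algebraic set, and so it is finite. This is a contradiction.

\smallskip
{\it Step 4. Existence.} On a small square, $\underline u=\varphi_1(x_1)+\varphi_2(x_2)$ is a subsolution and $\underline u+\frac12x_1x_2$ is convex. Let $u$ and $\hat u$ be the solutions with these two boundary values; they exist by \cite{Ha}. Then $\hat u>u\ge\underline u\ge0$ in the interior. So both are of type (i), with nonnegative mixed derivative at $0$, and hence with the given $\mu$.

Near the vertex, $\hat u-u$ solves a uniformly elliptic linear equation. By Harnack's inequality, it is bounded below on the bisector by a power of $r$. Its expansion in $V_\mu$ thus has a first nonzero term, which is harmonic and vanishes on the sides. By Lemma \ref{lin}(a) and positivity, this term is a multiple of $r^{1/\mu}\sin(\theta/\mu)$. So at least one of $u,\hat u$ has a nonzero term of exponent $1/\mu$.
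\end{proof}

\section{Regularity of Solutions in Cones and Polygons}\label{S4}

The convergent expansions determine the exact regularity at the vertex.

\begin{theorem}\label{reg}
{\rm(a)} In Theorem \ref{T1}, let $\lambda$ be the least non-integer among the numbers $k/\mu$ with $a_k\ne0$. Then the optimal regularity of $u$ at the vertex is $C^{[\lambda],\lambda-[\lambda]}$. If there is no such number, $u$ extends analytically across the vertex. This is always the case when $\mu=1/N$ for an integer $N\ge3$.

{\rm(b)} In Theorem \ref{T2}, if $v\not\equiv0$, then $u$ is $C^{4k-3,\alpha}$ at the vertex for every $\alpha<1$, but not $C^{4k-3,1}$.

In both cases, a solution which is $C^\infty$ up to the vertex is analytic there.
\end{theorem}

\begin{proof}
We have $Dv(x)=DH(z)$, where $x$ and $z$ are related by \eqref{param} and \eqref{contact}. By the inverse function theorem, $v$ and $H$ belong to the same classes $C^{m,\alpha}$, $m\ge2$, and one is analytic exactly when the other is. The regularity of $H$ is read off from its series, which proves (a). Part (b) follows from \eqref{logterm}, whose remainder is $\cO(r^{4k-2})$ because $v$ has an expansion.
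\end{proof}

\begin{cor}
For $c>0$, let $u_c$ solve $\det D^2u_c=c$ in $(0,1)^2$, with $u_c=|x|^2/2$ on the boundary. The following are equivalent:
\begin{itemize}
\item[(1)] $u_c\in C^\infty([0,1]^2)$;
\item[(2)] $u_c$ is real analytic on $[0,1]^2$;
\item[(3)] $c=\sin^2(\pi/N)$ for an integer $N\ge2$.
\end{itemize}
\end{cor}

\begin{proof}
Away from the vertices, the partial Legendre transforms are harmonic with analytic boundary values, so $u_c$ is analytic there. Up to affine functions the problem has the symmetries of the square, so it suffices to consider the origin.

If $c>1$, Theorem \ref{T3} leaves only case (iii). If $c=1$, then $u_c=|x|^2/2$. Let $c=\sin^2\mu\pi$ with $\mu<1/2$. Since $u_c\ge|x|^2/2$, we are in case (i) with this $\mu$. If $1/\mu$ is an integer, Theorem \ref{reg} gives analyticity. If it is not, $u_c$ is not smooth, since $a_1<0$ by \cite[Theorem 3.1 and Example 3.4]{HS}.
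\end{proof}

The corollary exhibits cases (i) and (iii) of Theorem \ref{T3}. Case (ii) occurs as well.

\begin{example}
For $0<\varepsilon<1$, let $u$ solve $\det D^2u=1$ in $(0,1)^2$, with $u=|x|^2/2+\varepsilon x_1x_2$ on the boundary. The strong maximum principle gives $v=u-|x|^2/2>0$, which excludes (iii) at the origin. Theorem \ref{T2} excludes (i), because $\sin2k\theta$ changes sign on $(0,\pi/2)$ for $k\ge2$. Hence
\[
u_{12}=\frac{\pi+o(1)}{2\log(1/r)}\qquad\text{as }r\to0,
\]
whatever the value of $\varepsilon$. Thus $u$ is $C^2$ at the origin, but is not $C^{2,\alpha}$ there for any $\alpha>0$.
\end{example}

\end{document}
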